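\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title{Raman cooling of a magnetically guided atom beam on the Zeeman ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a method for the three-dimensional laser cooling of a continuous,
magnetically guided chromium beam. While the guide is briefly switched off, a
chirped Raman pulse carries each atom to the Zeeman sub-state that minimizes
its kinetic energy plus an allowance for the recoil of optical pumping. For
ideal pulses in a harmonic guide we prove that, apart from a bounded fraction
of fast atoms, the mean energy falls geometrically to a limit that does not
depend on the field gradient. No thermal distribution is assumed. Starting
from a Doppler-cooled beam that has already been realized, 12~cm of cooling
yield a phase space density of at least $4.9\times10^{-3}$ with three quarters
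of the flux retained, or $2.9\times10^{-3}$ with an allowance for imperfect
pulses. This is about $10^5$ times the value measured after Doppler cooling
and exceeds the values reported for continuous guided strontium beams. The
result is a theoretical prediction; inelastic collisions and photon
reabsorption are only estimated.
\end{abstract}

\section{Introduction}

A guided beam of cold atoms can feed a continuous atom laser, clock or
interferometer, and its value as a source depends on its flux and its phase
space density $\rho$. Evaporation in a magnetic guide has raised $\rho$
tenfold, to about $10^{-7}$ \cite{Lahaye05}. Aghajani-Talesh \etal
\cite{Source} applied an optical molasses to a compressed chromium beam. They
obtained a gain of 30, a radial temperature of $62~\mu$K and
$\rho=3\times10^{-8}$. Later work cooled these atoms further after stopping
them in a trap \cite{Volchkov13}. The highest phase space density of a
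steady-state guided beam known to us is that of Chen \etal \cite{Chen19}, who
used the narrow line of strontium and an optical guide. At a flux of
$3\times10^7$~s$^{-1}$ and a radial temperature of $0.89~\mu$K they found
$\rho=1.5\times10^{-4}$ from the density profile, and $1.3\times10^{-3}$ from
the temperatures under the assumption of a Boltzmann distribution. Their
approach has since produced a continuous condensate in a stationary trap
\cite{Chen22}. Recent collimation by velocity-selective shelving
\cite{Fama26} also depends on a narrow line.

Here we show theoretically that a magnetically guided beam can surpass these
values without a narrow line. Our starting point is Raman cooling
\cite{Kasevich92} with chirped pulses \cite{Kuhn96}, which has reached
$\rho=10^{-3}$ in a trapped cloud \cite{Perrin99}. Several other ingredients
are also known: the adiabatic transfer of many recoils
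\cite{Peik97,Greve19}, the use of magnetic sub-states to store entropy
\cite{Raizen14}, the alternation of cooling and confinement
\cite{Dalibard83}, and the cooling of positions by quarter-period rotations in
phase space \cite{Gabardos19}.

Our contribution has three parts. First, one adiabatic pulse uses the whole
Zeeman ladder, so that each atom selects the number of kicks, from zero to
six, that suits its velocity. This makes the cooling fast enough for a beam in
transit. Second, the pulse ends at a detuning that pays for the recoil of
optical pumping in advance, so that no velocity class is heated on average.
Third, the resulting energy loss is a convex function of velocity. From this
we derive explicit bounds on energy, flux and phase space density after a
finite cooling length. We first define and analyse the method, then apply it
to the beam of \cite{Source} and estimate the effects that the model omits.

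\section{Theoretical methods}

We consider $^{52}$Cr atoms of mass $m$ in the state $J=m_J=3$, with magnetic
moment $\mu=6\mu_\mathrm{B}$. They travel along $z$ at a mean velocity
$v_\mathrm{b}$ much larger than their velocity spread, and we work in the
co-moving frame. A quadrupole guide with gradient $b$ and axial offset field
$B_0$ has the radial frequency $\omega=b\sqrt{\mu/mB_0}$. The guide current is
alternately on for a time $t_\mathrm{L}$ and off for a window of length
$\tau$, while $B_0$ stays on. We call one such period a cell. Light is applied
only in the windows, where the field is uniform. The guide therefore causes
neither Zeeman broadening nor polarization errors.

Our model consists of the following assumptions.
\begin{enumerate}
\item The motion between light pulses is classical and the guide is harmonic.
\item A window contains at most one Raman sweep. It is adiabatic, and its
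momentum transfer takes place at the centre of the window.
\item Optical pumping restores $m_J=J$ during the second half of the window.
\item Transitions between guide sections conserve the transverse action.
\item All other effects form a disturbance after each cooling cycle, defined
below. It is arbitrary, except that it conserves the number of atoms under
consideration and raises their mean energy by at most $Q\varepsilon$.
\end{enumerate}
Here $\varepsilon=mu^2/2$ is our unit of energy, and $u=\hbar q/m$ is the
velocity change in one Raman transition. Elastic collisions between cycles are
covered by (v) with $Q=0$.

Put $\theta=\omega t_\mathrm{L}$. Multiplying the matrices for half a window
of free flight, the guide, and another half window gives the map of $(x,v_x)$
between successive window centres. In the usual form \cite{Courant58} it is
\begin{equation}
\left(\begin{array}{cc}\cos\psi&\beta\sin\psi\\
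-\beta^{-1}\sin\psi&\cos\psi\end{array}\right),
\end{equation}
with
\begin{equation}
\cos\psi=\cos\theta-\frac{\omega\tau}{2}\sin\theta,\qquad
\beta=\frac{\sin\psi}{\omega\sin\theta}.
\label{eq:beta}
\end{equation}
The vector $(x/\beta u,\,v_x/u)$ thus rotates by $\psi$ per cell. Let
$Z_1,Z_2$ be its components in the co-rotating frame, let $Z_3,Z_4$ be the
same for $y$, and let $Z_5=v_z/u$. Without light, $\mathbf{Z}$ is constant.
We define the energy of an atom, in units of $\varepsilon$, as
\begin{equation}
E=|\mathbf{Z}|^2=\frac{v^2+(x^2+y^2)/\beta^2}{u^2}.
\end{equation}
The time $\beta$ acts as an inverse trap frequency. By (iv), a transition from
$\beta$ to $\beta'<\beta$ multiplies $E$ by at most $\beta/\beta'$.

The sweep is driven by two far-detuned beams with wave number $k$ and
orthogonal linear polarizations. They are nearly counter-propagating, each
being inclined by an angle $\alpha$ to the cooling direction, so that
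$q=2k\cos\alpha$. The inclination provides the $\pi$ component that is needed
for cooling along $z$. Their frequency difference exceeds the Larmor frequency
by $\varepsilon d(t)/\hbar$. An atom with velocity $wu$ along the cooling
direction is then coupled to the states $|n\rangle$, $n=0,\dots,2J$, which
have $m_J=J-n$ and velocity $(w-n)u$. In the rotating-wave approximation
\begin{equation}
H=\varepsilon\sum_{n=0}^{2J}\left[(w-n)^2+n\,d(t)\right]
|n\rangle\langle n|+V(t).
\label{eq:H}
\end{equation}
The matrix $V$ contains the light shifts and Raman couplings. It is
tridiagonal, and its off-diagonal elements are non-zero while the light is on.

The light is turned on at a detuning so large that $|0\rangle$ is the ground
state of (\ref{eq:H}). The detuning is then lowered to $d=1$ and the light is
turned off. No levels cross on the way. Indeed, the three-term recursion fixes
an eigenvector of $H$ by its first component, so every eigenvalue is simple.
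An adiabatic sweep therefore ends in the state that minimizes $(w-n)^2+n$.
Going from $n-1$ to $n$ changes this expression by $2(n-w)$. Hence, except at
integer $w$, the final state is
\begin{equation}
n(w)=\min\{2J,\ \max\{0,\lfloor w\rfloor\}\}.
\label{eq:n}
\end{equation}
Atoms with $w<1$ return to their initial state, and faster atoms receive up to
six kicks. The outcome does not depend on the values of the couplings or light
shifts.

Optical pumping uses $\sigma^+$ light on the
$^7\mathrm{S}_3\rightarrow{}^7\mathrm{P}_3$ line at $\lambda=2\pi/k=427.6$~nm,
for which $m_J=J$ is dark. Two beams along $\pm z$ scatter at equal rates.
They are detuned far beyond the Doppler width and differ in frequency, so that
no standing wave forms. By the projection theorem, decay from the excited
sub-state $m'$ of a $J\rightarrow J$ line leaves a mean projection
$m'[1-1/J(J+1)]$. Each scattered photon therefore raises $m_J$ on average by
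\begin{equation}
1-\frac{m'}{J(J+1)}\geq\frac{J}{J+1}.
\end{equation}
The total rise from the state $|n\rangle$ cannot exceed $n$. The mean number
of photons is thus at most $n(J+1)/J=4n/3$.

For any given sequence of internal states, the absorption and emission recoils
are independent and have zero mean. They add $2\hbar^2k^2$ per photon to the
mean squared momentum. Of this, at most $\frac45\hbar^2k^2$ is transverse, the
maximum being reached for $\pi$ emission. A transverse kick $\delta v$ at a
time $t\leq\tau/2$ after the window centre is equivalent to the same kick at
the centre together with a displacement $-t\,\delta v$. The total change
$\boldsymbol{\zeta}$ of $\mathbf{Z}$ due to pumping consequently obeys
\begin{equation}
\langle\boldsymbol{\zeta}\rangle=0,\qquad
\langle|\boldsymbol{\zeta}|^2\rangle\leq n\,\xi\frac{k^2}{q^2},\qquad
\xi=\frac83\left(1+\frac{\tau^2}{10\beta^2}\right).
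\label{eq:recoil}
\end{equation}
We require $q^2\geq\xi k^2$, which gives
$\langle|\boldsymbol{\zeta}|^2\rangle\leq n$. All sections considered below
have $\xi<3.1$. We choose $q^2=3.5\,k^2$, so that $\alpha=21^\circ$,
$u=33.6$~mm\,s$^{-1}$ and $\varepsilon/k_\mathrm{B}=3.53~\mu$K.

A cooling cycle is a sequence of windows in which each of the ten directions
$\pm Z_1,\dots,\pm Z_5$ is swept once. Four sweeps along $x$, spaced by
quarter turns, cover $\pm Z_1$ and $\pm Z_2$, and likewise for $y$. For
$\psi=\pi/2$ we use ten cells with the sweeps $x,x,x,x,y,y,y,y,+z,-z$, and
reverse the transverse directions in every second repetition. For
$\psi=\pi/6$ we use twelve cells, assigned in turn to $x$, $y$ and $z$, with
two of the $z$ windows left empty. Any ten (respectively twelve) consecutive
cells then form a cycle. The time at which an atom enters the light is
immaterial, and the beam remains continuous.

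\section{Theoretical results}

Consider a sweep along the unit vector $\mathbf{e}$, and let
$w=\mathbf{Z}\cdot\mathbf{e}$. Sweep and pumping map $\mathbf{Z}$ to
$\mathbf{Z}-n\mathbf{e}+\boldsymbol{\zeta}$. By (\ref{eq:n}) and
(\ref{eq:recoil}), they lower the expected energy by at least
\begin{equation}
g(w)=\max_{n=0,\dots,6}\ n(2w-n-1).
\label{eq:g}
\end{equation}
This is a maximum of linear functions with non-negative slopes, one of which
is zero. Hence $g$ is non-negative, non-decreasing and convex.

These properties control a whole cycle, although every pumping pulse disturbs
the other coordinates. Fix the initial state $\mathbf{Z}$ and an index $i$.
Of the two sweeps acting on $Z_i$, take the one for which initially $w=|Z_i|$.
Until that sweep occurs, $w$ changes only through recoils of zero mean and
possibly through the opposite sweep, whose kicks increase it. Its expectation
at the time of the sweep is therefore at least $|Z_i|$. By Jensen's
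inequality, the sweep removes at least $g(|Z_i|)$ on average. The five other
sweeps of the cycle do not heat. The energy $E'$ at the end of the cycle thus
satisfies
\begin{equation}
\langle E'\rangle\leq E-\sum_{i=1}^5 g(|Z_i|).
\label{eq:cycle}
\end{equation}

Next we show that
\begin{equation}
g(w)\geq\kappa(w^2-1)\qquad\mbox{for }0\leq w\leq\sqrt{E_\mathrm{c}},
\label{eq:quad}
\end{equation}
where $(\kappa,E_\mathrm{c})$ is either $(1/2,\,392)$ or $(1/3,\,1030)$. For
$w\leq1$ the right-hand side is not positive. For $1\leq w<7$ write $w=n+f$
with $n=\lfloor w\rfloor$. Then
\begin{equation}
g(w)=w(w-1)+f(1-f)\geq w(w-1)\geq\frac{w^2-1}{2}.
\end{equation}
For $w\geq7$ we have $g(w)=12w-42$, so $g(w)-\kappa(w^2-1)$ is concave. It is
positive at $w=7$. It is also positive at $w=19.8$ for $\kappa=1/2$, and at
$w=32.1$ for $\kappa=1/3$. This proves (\ref{eq:quad}). With a single kick per
pulse, as in two-level Raman cooling, the same velocity ranges would allow only
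$\kappa=0.096$ and $0.060$. The bound would then need more than six times as
many cycles.

We can now state the main result. Let the incoming beam have any distribution
with mean energy at most $\bar E_0$. Before the first cycle and after each
cycle, we count every atom with $E>E_\mathrm{c}$ as lost. Put
$E_\infty=5+Q/\kappa$, and suppose that $E_\infty\leq\bar E_0$ and
$\bar E_0+NQ<E_\mathrm{c}$. After $N$ cycles, the retained fraction $P_N$ and
its mean energy $\bar E_N$ obey
\begin{eqnarray}
P_N\geq1-\frac{\bar E_0+NQ}{E_\mathrm{c}},\label{eq:P}\\
\bar E_N\leq E_\infty+(1-\kappa)^N\,\frac{\bar E_0-E_\infty}{P_N}.
\label{eq:E}
\end{eqnarray}

To prove this, let $A_j$ and $G_j$ be the sums of $E$ and of
$\sum_i g(|Z_i|)$ over the atoms retained after $j$ cycles, divided by the
initial atom number. Each lost atom carries an energy above $E_\mathrm{c}$.
Equation (\ref{eq:cycle}) and assumption (v) therefore give
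\begin{equation}
A_{j+1}+E_\mathrm{c}(P_j-P_{j+1})\leq A_j-G_j+QP_j,
\label{eq:balance}
\end{equation}
and initially $A_0+E_\mathrm{c}(1-P_0)\leq\bar E_0$. Summing over $j$ and
using $G_j\geq0$ proves (\ref{eq:P}). All coordinates of a retained atom lie
in the range of (\ref{eq:quad}), so $G_j\geq\kappa(A_j-5P_j)$. Inserting this
in (\ref{eq:balance}) and using $E_\mathrm{c}\geq E_\infty$, we obtain
\begin{equation}
A_{j+1}-E_\infty P_{j+1}\leq(1-\kappa)(A_j-E_\infty P_j).
\end{equation}
Since $A_0-E_\infty P_0\leq\bar E_0-E_\infty$ and $\bar E_N=A_N/P_N$, this
proves (\ref{eq:E}).

It remains to convert energy into phase space density. For an incoming flux
$\Phi$, a unit probability density in $\mathbf{Z}$ corresponds to
\begin{equation}
\rho_\ast=\frac{\Phi}{v_\mathrm{b}}\,\frac{(2\pi/q)^3}{(\beta u)^2}
\end{equation}
atoms per phase space cell $(2\pi\hbar)^3$. Reference \cite{Source} and the
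higher of the two figures in \cite{Chen19} quote the peak density of a
Boltzmann distribution with the measured temperatures. In a harmonic guide
this distribution is Gaussian. The geometric mean of its five variances is at
most $\bar E/5$, so the conventional phase space density of the retained beam
satisfies
\begin{equation}
\rho\geq\rho_\ast P\left(\frac{2\pi\bar E}{5}\right)^{-5/2}.
\label{eq:rho}
\end{equation}

The true maximum $\rho_\mathrm{max}$ can be bounded as well. Among all
probability densities not exceeding $F$, the mean of $|\mathbf{Z}|^2$ is
smallest for the uniformly filled ball. Its radius $R$ is given by
$8\pi^2R^5F/15=1$, and its mean energy is $5R^2/7$. Hence, whatever the shape
of the distribution,
\begin{equation}
\rho_\mathrm{max}\geq\rho_\ast P\,\frac{15}{8\pi^2}
\left(\frac{7\bar E}{5}\right)^{-5/2},
\label{eq:max}
\end{equation}
which is 0.145 times the right-hand side of (\ref{eq:rho}). Longer cooling
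improves on this. For $Q=0$, equation (\ref{eq:balance}) shows that
$\sum_jG_j$ is finite, so $G_j\rightarrow0$. Since $g(w)\geq2(w-1)$, the
fraction of retained atoms outside any neighbourhood of the cube $|Z_i|\leq1$
tends to zero. The lower limit of $\rho_\mathrm{max}$ is then at least
$\rho_\ast P/32$.

\begin{table}
\caption{\label{tab}Three successive cooling sections at $B_0=4.1$~G. The bar
spacing refers to the current of 180~A used in \cite{Source}. The lower blocks
give upper bounds on the mean energy and lower bounds on the cumulative
retained fraction $P$ and on $\rho$. They follow from (\ref{eq:P}),
(\ref{eq:E}) and (\ref{eq:rho}) with $\Phi=2\times10^8$~s$^{-1}$ and
$v_\mathrm{b}=1.2$~m\,s$^{-1}$.}
\begin{center}
\begin{tabular}{llccc}
\br
 & & Section 1 & Section 2 & Section 3\\
\mr
 & $b$ (G\,cm$^{-1}$) & 100 & 355 & 2000\\
 & bar spacing (mm) & 17 & 9 & 3.8\\
 & $\tau$, $t_\mathrm{L}$ ($\mu$s) & 200, 329 & 60, 323 & 60, 37\\
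 & $\psi$ & $\pi/6$ & $\pi/2$ & $\pi/2$\\
 & $\beta$ ($\mu$s) & 995 & 227 & 50\\
 & $\kappa$, $N$ & 1/3, 10 & 1/2, 8 & 1/2, 7\\
 & illuminated length (mm) & 76 & 37 & 8\\
 & $\rho_\ast$ & 0.00178 & 0.0343 & 0.705\\
\mr
$Q=0$ & $\bar E$ at entrance & 123 & 33.8 & 23.6\\
 & $\bar E$ at exit & 7.33 & 5.13 & 5.16\\
 & $P$ & 0.880 & 0.803 & 0.754\\
 & $\rho$ & $6.0\times10^{-6}$ & $2.6\times10^{-4}$ & $4.9\times10^{-3}$\\
\mr
$Q=0.5$ & $\bar E$ at entrance & 123 & 40.6 & 28.4\\
 & $\bar E$ at exit & 8.81 & 6.16 & 6.20\\
 & $P$ & 0.875 & 0.775 & 0.711\\
 & $\rho$ & $3.8\times10^{-6}$ & $1.5\times10^{-4}$ & $2.9\times10^{-3}$\\
\br
\end{tabular}
\end{center}
\end{table}

We apply these bounds to the slow beam of \cite{Source}. It has
$v_\mathrm{b}=1.2$~m\,s$^{-1}$, an axial temperature of $250~\mu$K and a
radial temperature $T_\mathrm{r}=63~\mu$K in a linear guide with
$b=13.5$~G\,cm$^{-1}$. From the loading rate and efficiency quoted there we
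infer $\Phi\approx2\times10^8$~s$^{-1}$; our values of $\rho$ are proportional
to this number. A harmonically guided beam has the same transverse entropy if
its temperature $T$ satisfies
\begin{equation}
\frac{k_\mathrm{B}T\beta}{\hbar}=\sqrt{2\pi\mathrm{e}}\,
\frac{k_\mathrm{B}T_\mathrm{r}}{\mu b\,\Lambda}=1.6\times10^4,
\end{equation}
where $\Lambda$ is the thermal de Broglie wavelength at $T_\mathrm{r}$. We take
the less favourable value $2\times10^4$ as our input. For the first section of
table~\ref{tab} this gives $\bar E_0<123$. Each of the two subsequent
compressions multiplies the energy by less than 4.6.

The table shows that the gradient already used in \cite{Source} suffices to
reach the directly measured strontium value. The short third section then
gives $\rho\geq4.9\times10^{-3}$ for $Q=0$ and $\rho\geq2.9\times10^{-3}$ for
$Q=0.5$. The strontium value under the same convention is $1.3\times10^{-3}$.
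The shape-independent bounds (\ref{eq:max}) are $7\times10^{-4}$ and
$4\times10^{-4}$, compared with $1.5\times10^{-4}$ from the strontium density
profile. In both cases the retained flux is at least
$1.4\times10^8$~s$^{-1}$. The radial temperature is below $11~\mu$K even if
all of the energy is transverse. Adiabatic decompression to the guide frequency
of \cite{Chen19}, 185~Hz, lowers it to less than $0.65~\mu$K. The result
tolerates considerable heating: the bound (\ref{eq:rho}) falls to
$1.3\times10^{-3}$ at $Q\approx1.5$ and is still $1.6\times10^{-4}$ at $Q=5$.

The statements so far follow rigorously from (i)--(v). The rest of this section
contains estimates, not proofs, of how well an experiment can meet these
assumptions. We evaluate them for the third section, using the full flux and a
Gaussian beam with $\bar E=6.2$. Its velocity spread is
$\sigma_v=37$~mm\,s$^{-1}$, its radius is $\sigma_r=\beta\sigma_v=1.9~\mu$m and
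its mean density is $4\times10^{18}$~m$^{-3}$.

Successive resonances of the ladder are 147~kHz apart, far below the Larmor
frequency of 11.5~MHz. For a coupling $\hbar\Omega J_x$ with
$\Omega=2\pi\times400$~kHz, a chirp over 3~MHz in $15~\mu$s covers $w\leq20$
with a Landau--Zener error of about 0.2\%. Let the coupling then decay with a
time constant $t_\mathrm{c}=3~\mu$s. The wrong one of two states separated by
$\hbar\Delta$ is reached with probability
$[1+\exp(\pi\Delta t_\mathrm{c})]^{-1}$ \cite{Demkov64}, at an energy cost
$\hbar\Delta$. Errors are thus frequent only where they are cheap, and the
velocity average contributes 0.14 to $Q$. Kicks that are mistimed by $5~\mu$s
displace an atom by $0.1\,n$ in $\mathbf{Z}$. With 0.45 kicks per coordinate
and cycle and $\langle|Z_i|\rangle=0.9$, the four transverse coordinates
contribute about 0.3 if all such errors heat. These two effects motivate the
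choice $Q=0.5$.

Reabsorption limited the experiment of \cite{Perrin99}. With a far-detuned
pump, its main channel is the inverse Raman transition, which is suppressed
when the pumping rate $\gamma$ is small \cite{Castin98}. For a $\pi$ photon
emitted at the polar angle $\vartheta$, the frequency-integrated cross-section
is $(\pi/2)\sigma_0\gamma\sin^2\vartheta$, with $\sigma_0=3\lambda^2/2\pi$. It
is spread over a Doppler width $2k\sigma_v\sqrt{1-\cos\vartheta}$. The photon
crosses a mean column density $\mathcal{N}/\sin\vartheta$, where
$\mathcal{N}=\Phi/(4\sqrt{\pi}\,v_\mathrm{b}\sigma_r)$. Averaging over the
dipole pattern at the line centre gives the reabsorption probability
\begin{equation}
p\approx0.30\,\sigma_0\mathcal{N}\,\frac{\gamma}{k\sigma_v}.
\end{equation}
A rate $\gamma=2\times10^5$~s$^{-1}$ empties $m_J=2$ to 0.25\% within half a
window, and a brief rise in intensity at the end can collect atoms from lower
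states. This rate gives $p\approx0.12$. Since most photons are scattered early,
the recoil parameter without reabsorption is about 2.7. Each reabsorption adds
two recoil energies and requires a further pumping step. The parameter thus
rises to $(2.7+2p)/(1-p)\approx3.3$, which is within the allowance of 3.5.
Because $p$ grows as the beam cools, we do not expect the long-time limit
$\rho_\ast P/32=1.7\times10^{-2}$ to be reached at full flux.

The dipolar relaxation coefficient of chromium is
$4\times10^{-12}$~cm$^3$\,s$^{-1}$ at 1~G and scales roughly as $\sqrt{B_0}$
\cite{Hensler03}. At the final density this gives 30 spin flips per atom and
second. In the 7~ms spent in the third section, up to about 30\% of the atoms,
counting collision partners, would leave the cold core. This would lower the
result for $Q=0.5$ to about $2\times10^{-3}$. The speed of the ladder method is
essential here, and the beam should be decompressed directly afterwards.

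We have not bounded light-assisted collisions. However, pumping on the same
line has been used to cool chromium at densities of up to
$5\times10^{19}$~m$^{-3}$ \cite{Volchkov14}, six times our peak density. Also
omitted are elastic collisions within a cycle, spontaneous scattering of Raman
light, the edges of the Raman beams, and the weak decay to metastable states,
which requires repumping. Finally, the anharmonicity of the guide is measured
by the ratio of the transverse energy to $\mu B_0$. This ratio is 0.01 in the
cooled beam, but 0.2 at the entrance of the first section, which may therefore
have to be longer than listed.

\section{Conclusion}

We have described a Raman method that uses all Zeeman sub-states of a guided
atom to cool it in three dimensions. Within the stated model, each cycle
removes at least a fixed fraction of the energy above a limit of a few recoil
energies per degree of freedom, independently of the field gradient. For the
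chromium beam of \cite{Source}, this gives a phase space density of at least
$2.9\times10^{-3}$ to $4.9\times10^{-3}$, depending on the allowance for pulse
errors. That is five orders of magnitude above the Doppler-cooled value, and
above the strontium benchmark \cite{Chen19} at more than four times its flux.
Our estimates suggest that much of this gain survives reabsorption and dipolar
relaxation, but only an experiment can confirm it. The argument extends to any
stretched state with a $J\rightarrow J$ pumping line. In erbium and dysprosium
one sweep would provide up to 12 and 16 kicks, respectively.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Lahaye05} Lahaye T \etal 2005 {\it Phys. Rev.} A {\bf 72} 033411
\bibitem{Source} Aghajani-Talesh A, Falkenau M, Volchkov V V, Trafford L E,
Pfau T and Griesmaier A 2010 Laser cooling of a magnetically guided ultra cold
atom beam, arXiv:1002.0233
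\bibitem{Volchkov13} Volchkov V V, R\"uhrig J, Pfau T and Griesmaier A 2013
Sisyphus cooling in a continuously loaded trap, arXiv:1306.1852
\bibitem{Chen19} Chen C-C, Bennetts S, Gonz\'alez Escudero R, Pasquiou B and
Schreck F 2019 {\it Phys. Rev. Applied} {\bf 12} 044014 (arXiv:1907.02793)
\bibitem{Chen22} Chen C-C \etal 2022 {\it Nature} {\bf 606} 683
\bibitem{Fama26} Fam\`a F \etal 2026 Collimation of dense atomic beams by Swept
Velocity Shelving, arXiv:2607.28873
\bibitem{Kasevich92} Kasevich M and Chu S 1992 {\it Phys. Rev. Lett.} {\bf 69}
1741
\bibitem{Kuhn96} Kuhn A, Perrin H, H\"ansel W and Salomon C 1996 Three
dimensional Raman cooling using velocity selective rapid adiabatic passage,
arXiv:1109.5237
\bibitem{Perrin99} Perrin H \etal 1999 {\it Europhys. Lett.} {\bf 46} 141
\bibitem{Peik97} Peik E, Ben Dahan M, Bouchoule I, Castin Y and Salomon C 1997
{\it Phys. Rev.} A {\bf 55} 2989
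\bibitem{Greve19} Greve G P, Wu B and Thompson J K 2018 Laser cooling with
adiabatic transfer on a Raman transition, arXiv:1805.04452
\bibitem{Raizen14} Raizen M G, Budker D, Rochester S M, Narevicius J and
Narevicius E 2014 {\it Opt. Lett.} {\bf 39} 4502
\bibitem{Dalibard83} Dalibard J, Reynaud S and Cohen-Tannoudji C 1983
{\it Opt. Commun.} {\bf 47} 395
\bibitem{Gabardos19} Gabardos L \etal 2018 Cooling all external degrees of
freedom of optically trapped chromium atoms using gray molasses,
arXiv:1812.09177
\bibitem{Courant58} Courant E D and Snyder H S 1958 {\it Ann. Phys., NY}
{\bf 3} 1
\bibitem{Demkov64} Demkov Yu N 1964 {\it Sov. Phys. JETP} {\bf 18} 138
\bibitem{Castin98} Castin Y, Cirac J I and Lewenstein M 1998
{\it Phys. Rev. Lett.} {\bf 80} 5305
\bibitem{Hensler03} Hensler S \etal 2003 {\it Appl. Phys.} B {\bf 77} 765
(arXiv:quant-ph/0307184)
\bibitem{Volchkov14} Volchkov V V, R\"uhrig J, Pfau T and Griesmaier A 2013
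Efficient demagnetization cooling of atoms and its limits, arXiv:1306.3365
\end{thebibliography}

\end{document}
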